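# A short proof of the Fan–Tam–Yu theorem on Steklov eigenvalues of the annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Tam and Yu determined the supremum of every normalized Steklov eigenvalue over rotationally symmetric metrics on the annulus, together with all maximizers. We give a short, self-contained proof. The eigenvalues are the roots of a sequence of quadratics, and the ratio of the two boundary lengths enters only through their common leading coefficient. Subtracting two of the quadratics eliminates it. This leads to an upper bound that decreases with the length of the cylinder, while an obvious upper bound increases. The two bounds meet at the maximizer.

## 1. Introduction

Let $\Sigma=[0,T]\times\mathbb S^1$, where $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, carry a smooth metric
$$g=f(t)^2(dt^2+d\theta^2),\qquad f>0 .$$
The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the eigenvalues, with multiplicity, of the Dirichlet-to-Neumann map. This map sends a function on $\partial\Sigma$ to the outward normal derivative of its harmonic extension. Put $\tilde\sigma_m=\sigma_m L_g(\partial\Sigma)$, where $L_g$ denotes length, and let $M_m$ be the supremum of $\tilde\sigma_m$ over all $T$ and $f$.

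**Theorem 1** (Fan–Tam–Yu [1, Theorem 1.1]).

1. *Let $s_0$ be the unique positive root of $s=\coth s$. For $k\ge1$,*
$$M_{2k-1}=\frac{4\pi k}{s_0},$$
*and this value is attained if and only if $f(0)=f(T)$ and $T=2s_0/k$.*
2. *For $k\ge2$, let $T_k$ be the unique positive root of $k\tanh(ks/2)=\coth(s/2)$. Then*
$$M_{2k}=4\pi k\tanh\frac{kT_k}{2},$$
*and this value is attained if and only if $f(0)=f(T)$ and $T=T_k$.*
3. *$M_2=4\pi$. This value is not attained for finite $T$. Along a sequence of metrics, $\tilde\sigma_2\to4\pi$ if and only if $T\to\infty$ and $f(0)/f(T)\to1$.*

Part 3 is the precise meaning of "achieved when $T=\infty$" in [1]. The condition $f(0)=f(T)$ is misprinted there as $f(1)=f(T)$.

### Previous work

Fraser and Schoen [3, §3] computed the spectrum of these metrics and proved the case $m=1$. They later showed that $M_1$ is the maximum over all metrics on the annulus [4], and that for $m\ge2$ the supremum over all metrics is strictly larger than $M_m$ [5].

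The only earlier proof of the full theorem that I know is that of Fan, Tam and Yu, which rests on eight lemmas [1, §2]. It proceeds as follows.

- It determines which eigenvalue branches cross, and in what order.
- It cuts the $T$-axis at the crossings and identifies $\sigma_m$ on each piece, separately for odd and even $m$.
- It compares the heights of the crossings by implicit differentiation, both in the boundary-length parameter and in the two Fourier frequencies.
- It estimates separately the branches that never cross.

Fraser and Sargent [2] quote the theorem and follow the same scheme to prove its analogue on the Möbius band.

### What is new

The proof below needs none of these four steps, and it treats both parities together. Every positive integer $m\ne2$ can be written uniquely as
$$m=2k-1+l,\qquad l\in\{0,1\},\quad k>l. \tag{1}$$
Throughout, $n\coth(ns)$ and $n/\sinh(ns)$ both mean $1/s$ when $n=0$. We deduce Theorem 1 from an explicit inequality.

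**Theorem 2.** *With $m,k,l$ as in (1), for all $T$ and $f$,*
$$\tilde\sigma_m\le4\pi\min\Big\{k\tanh\frac{kT}{2},\ R(T)\Big\},\qquad R(T)=\frac{k^2-l^2}{2\,(k\coth kT-l\coth lT)} .$$

The first bound is immediate from the known spectrum. The new ingredients are the second bound and its proof, a sign comparison of two quadratics (Lemma 4). The pairs of frequencies with constant sum that we use also occur in [1], where they label crossings.

Section 2 proves both theorems. It uses only separation of variables, one-variable calculus and Euler's partial fraction expansion of $\coth$.

Section 3 is not needed for the proof. It shows that Theorem 2 is sharp for every fixed $T$, and that the Möbius band bound of [2] follows from the same lemma.

## 2. The proof

Since $\tilde\sigma_m$ is scale invariant, we assume $f(0)+f(T)=2$. Then $\tilde\sigma_m=4\pi\sigma_m$. Put
$$\beta=f(0)f(T)\in(0,1].$$
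We have $\beta=1$ if and only if $f(0)=f(T)$.

### The spectrum and the first bound

We recall the computation of [3]. Let $n\ge0$, $c_n=n\coth nT$ and $d_n=n/\sinh nT$. The function $v(t)e^{\pm in\theta}$ is harmonic if and only if $v''=n^2v$, and then
$$-v'(0)=c_nv(0)-d_nv(T),\qquad v'(T)=c_nv(T)-d_nv(0).$$
The Steklov conditions with eigenvalue $x$ are $-v'(0)=xf(0)v(0)$ and $v'(T)=xf(T)v(T)$. They have a nonzero solution exactly when $x$ is a root of
$$P_n(x)=(c_n-xf(0))(c_n-xf(T))-d_n^2=\beta x^2-2c_nx+n^2 .$$
Since $c_n>n$, there are two real roots $\lambda_n<\mu_n$. By Fourier expansion, the spectrum is the list of all these roots, in which $\lambda_0=0$ and $\mu_0$ are entered once, and $\lambda_n$ and $\mu_n$ are entered twice for $n\ge1$.

For $n\ge1$,
$$\lambda_n=\frac{n}{\coth nT+\sqrt{\coth^2nT-\beta}}, \tag{2}$$
which is strictly increasing in $n$ and in $\beta$. When $\beta=1$, the roots for all $n\ge 0$ are
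$$\lambda_n=n\tanh\frac{nT}{2},\qquad \mu_n=n\coth\frac{nT}{2}. \tag{3}$$
In particular $\lambda_n\le n$ for all $n$ and $\beta$. The roots $\lambda_0,\dots,\lambda_k$ account for $2k+1$ eigenvalues, so for $k\ge1$
$$\sigma_{2k-1}\le\sigma_{2k}\le\lambda_k\le k\tanh\frac{kT}{2}, \tag{4}$$
and the last inequality is strict unless $\beta=1$.

### The second bound

We need one fact from calculus.

**Lemma 3.** *Let $h(s)=s\coth s$, with $h(0)=1$. On $[0,\infty)$, the derivative $h'$ is concave and increases strictly from $0$ to $1$.*

*Proof.* The function $h'(s)=\coth s-s/\sinh^2s$ has limits $0$ at $0$ and $1$ at $\infty$. Euler's expansion $s\coth s=1+\sum_{j\ge1}2s^2/(s^2+\pi^2j^2)$ gives
$$h''(s)=\frac{2(s\coth s-1)}{\sinh^2s}=\Big(\frac{s}{\sinh s}\Big)^2\sum_{j\ge1}\frac{4}{s^2+\pi^2j^2}.$$
Both factors on the right are positive and decreasing. ∎

Now subtract two of the quadratics. For $a>b\ge0$, the term containing $\beta$ cancels:
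$$P_a(x)-P_b(x)=(a-b)\big(a+b-2xD_{a,b}\big),\qquad D_{a,b}=\frac{c_a-c_b}{a-b}. \tag{5}$$
Since $c_n=h(nT)/T$, the number $D_{a,b}$ is the mean of $h'$ over $[bT,aT]$:
$$D_{a,b}=\int_0^1h'\big((b+u(a-b))T\big)\,du .$$
By Lemma 3, it lies in $(0,1)$ and is strictly increasing in $T$.

Fix $m,k,l$ as in (1). The number $R=R(T)$ of Theorem 2 equals $(k+l)/(2D_{k,l})$. By (5), it is the unique root of $P_k-P_l$. Moreover,
$$R>\frac{k+l}{2},\qquad\text{and $R$ is strictly decreasing in $T$.} \tag{6}$$

**Lemma 4.** *If $a,b$ are integers in $[l,k]$ with $a+b=k+l$, then $\min\{\lambda_a,\mu_b\}\le R$.*

*Proof.* Suppose that $R<\lambda_a$ and $R<\mu_b$. By (6),
$$\frac{a+b}{2}<R<\lambda_a\le a,$$
so $b<a$ and $\lambda_b\le b<R$. Thus $R$ lies below both roots of $P_a$ and strictly between the roots of $P_b$. Therefore
$$P_a(R)>0>P_b(R).$$

On the other hand, $[bT,aT]$ is a subinterval of $[lT,kT]$ with the same midpoint $p$. Since $h'$ is concave, $h'(p+r)+h'(p-r)$ is nonincreasing in $r\in[0,p]$. So the mean of $h'$ over the smaller interval is at least its mean over the larger one, that is, $D_{a,b}\ge D_{k,l}$. Now (5) gives
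$$P_a(R)-P_b(R)\le(a-b)(k+l-2RD_{k,l})=0,$$
a contradiction. ∎

*Proof of Theorem 2.* The first bound is (4). For the second, apply Lemma 4 to the $k$ pairs
$$(\lambda_1,\mu_{k+l-1}),\quad(\lambda_2,\mu_{k+l-2}),\quad\dots,\quad(\lambda_k,\mu_l).$$
Different pairs involve different entries of the list of eigenvalues. Counting multiplicity, each pair supplies at least two eigenvalues in $(0,R]$, except that the last pair may supply only one when $l=0$. So at least $2k-1+l=m$ eigenvalues lie in $(0,R]$, and $\sigma_m\le R$. ∎

### Proof of Theorem 1

*Parts 1 and 2.* Let $m,k,l$ be as in (1). As $T$ runs through $(0,\infty)$, the function $k\tanh(kT/2)$ increases strictly from $0$ to $k$, while $l\coth(lT/2)$ decreases strictly from $\infty$ to $l<k$. Hence there is a unique $T_*>0$ with
$$k\tanh\frac{kT_*}{2}=l\coth\frac{lT_*}{2}=:x_* .$$
For $l=0$ this gives $T_*=2s_0/k$ and $x_*=k/s_0$. For $l=1$ it gives $T_*=T_k$. So we must show that $\sigma_m\le x_*$, with equality exactly when $\beta=1$ and $T=T_*$.

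First let $\beta=1$ and $T=T_*$. By (3), $\lambda_k=\mu_l=x_*$. Both $\lambda_n$ and $\mu_n=(2/T)h(nT/2)$ increase strictly with $n$. The eigenvalues below $x_*$ are therefore $\lambda_0,\dots,\lambda_{k-1}$, together with $\mu_0$ if $l=1$. With multiplicity there are $2k-1+l=m$ of them, so $\sigma_m=x_*$. Also $x_*$ is a common root of $P_k$ and $P_l$, hence the root of $P_k-P_l$. Thus
$$R(T_*)=x_* .$$

Now let $\beta$ and $T$ be arbitrary, and recall that $R$ does not depend on $\beta$.

- If $T>T_*$, Theorem 2 and (6) give $\sigma_m\le R(T)<R(T_*)=x_*$.
- If $T\le T_*$, then (4) gives $\sigma_m\le k\tanh(kT/2)\le x_*$, and $\sigma_m=x_*$ forces $\beta=1$ and $T=T_*$.

*Part 3.* Only $\lambda_0$ and $\mu_0$, each entered once, can lie below $\lambda_1$. So $\sigma_2\ge\lambda_1$, and by (4) and (2),
$$\sigma_2=\lambda_1=\frac{1}{\coth T+\sqrt{\coth^2T-\beta}}<1 .$$
This expression tends to $1$ if and only if $T\to\infty$ and $\beta\to1$. The latter condition is equivalent to $f(0)/f(T)\to1$. ∎

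## 3. Two by-products

### The maximum for a fixed cylinder

**Proposition 5.** *For every $T>0$ and every positive integer $m\neq2$, some $f$ gives equality in Theorem 2.*

*Proof.* Every $\beta\in(0,1]$ arises from some $f$. It suffices to find $\beta$ such that $\lambda_k$ equals $k\tanh(kT/2)$ or $R(T)$, and
$$\mu_n\ge\lambda_k\quad\text{for all }n\ge l. \tag{7}$$
Indeed, (7) implies that at most $m$ eigenvalues lie below $\lambda_k$, so $\sigma_m\ge\lambda_k$.

If $T\le T_*$, take $\beta=1$. Then $\lambda_k=k\tanh(kT/2)\le x_*\le\mu_l\le\mu_n$ for $n\ge l$.

If $T>T_*$, then $\lambda_k>\mu_l$ at $\beta=1$. For small $\beta$ we have $\lambda_k\le k<c_l/\beta\le\mu_l$. By continuity, $\lambda_k=\mu_l$ for some $\beta$, and this common root of $P_k$ and $P_l$ must be $R$.

It remains to check (7) for this $\beta$. For $n\ge k$ it holds because $\mu_n>\lambda_n\ge\lambda_k$. By Lemma 3, $h'(s)/s$ is nonincreasing, so $y\mapsto h(T\sqrt y)$ is concave. Hence
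$$P_n(R)=\beta R^2-\frac{2R}{T}\,h(nT)+n^2$$
is a convex function of $n^2$. It vanishes at $n=l$ and $n=k$. For $l\le n\le k$ we therefore have $P_n(R)\le0$, and so $\mu_n\ge R=\lambda_k$. ∎

### The Möbius band

Suppose $f(t)=f(T-t)$. Then $g$ descends to the Möbius band obtained from $\Sigma$ by identifying $(t,\theta)$ with $(T-t,\theta+\pi)$.

**Corollary 6** (Fraser–Sargent [2, Theorem 1.1]). *On these Möbius bands, for every $j\ge1$,*
$$\tilde\sigma_{2j-1}=\tilde\sigma_{2j}\le4\pi j\tanh(jT_{2j}),$$
*with equality if and only if $T=T_{2j}$.*

*Proof.* Normalize $f(0)=f(T)=1$, so that $\beta=1$ and the boundary of the band has length $2\pi$. For $n\ge1$, the eigenfunctions on $\Sigma$ belonging to $\lambda_n$ and $\mu_n$ are, respectively,
$$\cosh\big(n(t-T/2)\big)e^{\pm in\theta}\qquad\text{and}\qquad\sinh\big(n(t-T/2)\big)e^{\pm in\theta}.$$
The eigenfunction belonging to $\mu_0$ is $t-T/2$. Keeping those that descend, we find that the positive eigenvalues of the band are $\lambda_2,\lambda_4,\dots$ and $\mu_1,\mu_3,\dots$, each entered twice.

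Take $k=2j$ and $l=1$, so that $T_*=T_{2j}$. The eigenvalues $\lambda_2,\lambda_4,\dots,\lambda_{2j}$ show that $\sigma_{2j}\le\lambda_{2j}$. Lemma 4 with $a=2,4,\dots,2j$, for which $b=2j+1-a$ is odd, shows that $\sigma_{2j}\le R(T)$. Hence
$$\sigma_{2j-1}=\sigma_{2j}\le\min\{2j\tanh(jT),\,R(T)\}\le x_*,$$
and the last inequality is strict unless $T=T_*$.

At $T=T_*$, the eigenvalues below $x_*=\lambda_{2j}=\mu_1$ are $\lambda_0,\lambda_2,\dots,\lambda_{2j-2}$. With multiplicity there are $2j-1$ of them, so $\sigma_{2j-1}=x_*$. Multiplying by $2\pi$ finishes the proof. ∎
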